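\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vdw}{vdw}

\title{\bf On the optimal constants in multivariate\\ Newton-like inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gurvits proved that the derivatives at zero of a {\bf Strongly Log-Concave} entire function are log-concave in the multi-index up to an explicit factor. He asked for the asymptotically exact factor, and whether cyclic polynomials are extremal. We determine the optimal factor in terms of the mean deviations $d_1,\dots,d_m$ of the multi-indices involved. For every $m$ and all $d_j\ge0$ it equals
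$\prod_j \vdw(d_j)/\vdw(\sum_j d_j)$, where $\vdw(t)=\Gamma(t+1)/t^t$, up to $C^{\sum_j\min(d_j,1)}$ with an absolute constant $C$. In particular, it depends neither on the degree nor on the distance of the multi-indices from the origin. We also show that cyclic polynomials are not extremal, even in their exponential rate. The proofs use weighted capacities, whose concavity follows from one univariate inequality.
\end{abstract}

\section{Introduction}

Newton's inequalities say that the derivatives at zero of a suitable univariate function form a log-concave sequence. In several variables log-concavity holds only up to a factor, and our subject is the size of that factor. We begin with notation, most of which comes from \cite{Gur}.

\begin{definition}
\begin{enumerate}
\item An entire function $f$ in $m$ variables with non-negative Taylor coefficients is {\bf Strongly Log-Concave} (SLC) if every derivative $\partial^\alpha f$, $\alpha\in\Z_+^m$, is zero or log-concave on $\R_+^m$. We write $\Der_f(\alpha)=\partial^\alpha f(0)$. The homogeneous polynomials of degree $n$ in $m$ variables with non-negative coefficients form the cone $Hom_+(m,n)$.

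\item A {\bf configuration} is a random vector $Y=(Y_1,\dots,Y_m)\in\Z_+^m$ with finitely many values whose mean $R=(r_1,\dots,r_m)$ is an integer vector. Its {\bf deviations} are
\[
\dev_j(Y)=\E(Y_j-r_j)_+=\tfrac12\,\E|Y_j-r_j|\le r_j .
\]

\item If $\Der_f$ is positive at all values of $Y$, the {\bf defect} is
\[
\Def_f(Y)=\E\log\Der_f(Y)-\log\Der_f(R).
\]
For $D=(d_1,\dots,d_m)\in\R_+^m$, let $K(D)$ be the supremum of $\exp\Def_f(Y)$ over all SLC functions $f$ and all configurations with $\dev_j(Y)\le d_j$ for every $j$. Thus $K(D)$ is the best constant in
\[
\Der_f(R)\ \ge\ K(D)^{-1}\prod_\alpha \Der_f(\alpha)^{\Pr(Y=\alpha)} .
\]

\item Put $\vdw(t)=\Gamma(t+1)/t^t$ and $S(t)=t+\log\vdw(t)$ for $t\ge0$. Put also
\[
|D|=\sum_j d_j,\qquad \langle D\rangle=\sum_j\min(d_j,1),\qquad \Delta(D)=\sum_jS(d_j)-S(|D|).
\]
\end{enumerate}
\end{definition}

Constants in $O(\cdot)$ are absolute unless we say otherwise. The function $S$ is increasing and concave, with $S(0)=0$, $S(1)=1$, $S(2)=2-\log2$, and
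\begin{equation}\label{S}
S(t)=t\log(1/t)+O(t)\quad(t\le1),\qquad S(t)=\tfrac12\log t+O(1)\quad(t\ge1).
\end{equation}

The multivariate Newton inequality of Gurvits \cite[Theorem 4.2]{Gur} reads
\begin{equation}\label{old}
\Def_f(Y)\le\sum_j\E S(Y_j).
\end{equation}
For $f\in Hom_+(m,n)$ he shows that $S(n)$ may be subtracted from the right side. In Section 5 of that paper he asks for the asymptotically exact constants, and whether the cyclic polynomials $(x_1+x_2)(x_2+x_3)\cdots(x_{2n}+x_1)$ are extremal.

Our main result, Theorem \ref{main}, is that there is an absolute constant $C$ such that, for all $m$ and all $D\in\R_+^m$,
\begin{equation}\label{new}
C^{-\langle D\rangle}\,\frac{\prod_j\vdw(d_j)}{\vdw(|D|)}\ \le\ K(D)\ \le\ C^{\langle D\rangle}\,\frac{\prod_j\vdw(d_j)}{\vdw(|D|)} .
\end{equation}

\begin{example}
\begin{enumerate}
\item Let $d_1=\dots=d_m=d$. Up to a factor $e^{O(m\min(d,1))}$, the constant $K(D)$ equals $d^{(m-1)/2}$ for $d\ge1$, equals $d^{-md}$ for $1/m\le d\le1$, and equals $m^{md}$ for $d\le1/m$. In contrast, the right side of (\ref{old}) is unbounded for fixed $D$.
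\item For fixed $m$, the largest value of $\exp\Def$ over SLC polynomials in $Hom_+(m,n)$ is $n^{(m-2)/2+o(1)}$ (Corollary \ref{hom}). The exponent given by \cite{Gur} is $(m-1)/2$.
\item When all $d_j$ are of order one, (\ref{new}) does not identify the base of the exponential. There we lower the uniform factor $e^{|R|}$ implied by (\ref{old}) to $2.1^{|R|}$ (Theorem \ref{explicit}). We also construct SLC polynomials that beat the cyclic ones by an exponential factor (Theorem \ref{cyclic}), which answers the second question of Gurvits in the negative.
\end{enumerate}
\end{example}

Since \cite{Gur}, homogeneous SLC polynomials have been identified with the Lorentzian polynomials of Br\"and\'en and Huh \cite{BH} and the completely log-concave polynomials of \cite{AOV}. Capacity bounds for single coefficients were refined and extended in \cite{GL,BLP,LY}. The loss in those bounds is governed by the distance from the exponent to a lower or upper degree bound. Optimal constants in multiplicative coefficient inequalities are studied in \cite{HHSW,BRS,CGLWW}, which give a variational formula for ternary forms and explicit values in low degree.

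The plan of our upper bounds is that of Gurvits: compare $\log\Der_f$ with a concave function defined by a capacity. We replace his weights $1/k!$ by log-concave weights adapted to the configuration. We also strengthen Jensen's inequality at lattice points, which produces the denominator in (\ref{new}). Further credits are given where the tools are used. All proofs are included.

\section{Univariate Inequalities}

\subsection{Summation against log-concave weights}

\begin{definition}
A {\bf weight} is a positive log-concave sequence $b=(b_0,\dots,b_N)$. Put $\beta_0=0$ and $\beta_k=b_{k-1}b_{k+1}/b_k^2$ for $0<k<N$. A {\bf majorant} of $b$ is a non-negative sequence $\omega_0,\dots,\omega_N$ with $(1-\beta_{k-1})\omega_k\ge1$ for $1\le k\le N$.
\end{definition}

The tilted weight $b_ke^{wk}$ has the same majorants as $b$. The next lemma is a discrete Bochner-type computation, in the spirit of \cite{CDP,CW}.

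\begin{lemma}\label{boch}
Let $b$ be a weight with majorant $\omega$, and let $M\le N$. Let $A_0(s),\dots,A_{M+1}(s)$ be smooth near $s=0$, with $A_k(0)>0$ for $k\le M$ and $A_{M+1}(0)\ge0$. Suppose that $(\log A_M)''(0)\le0$ and
\begin{equation}\label{hyp}
\Big(\log\big(A_k+szA_{k+1}+\tfrac12s^2z^2A_{k+2}\big)\Big)''(0)\le0\qquad(k<M,\ z\in\R).
\end{equation}
Then for all real $v$,
\begin{equation}\label{conc}
\Big(\log\sum_{k\le M}b_k\,e^{svk-s^2v^2\omega_k/2}A_k(s)\Big)''(0)\le0 .
\end{equation}
For $v=0$ no majorant is needed.
\end{lemma}

\begin{proof}
Everything is evaluated at $s=0$. Put $\ell_k=\log A_k$ and $\rho_k=A_kA_{k+2}/A_{k+1}^2$. With $P=zA_{k+1}/A_k$, condition (\ref{hyp}) becomes
\begin{equation}\label{hyp2}
\ell_k''\le-2P(\ell_{k+1}'-\ell_k')+(1-\rho_k)P^2\qquad(P\in\R).
\end{equation}
Let $\mu_k$, $0\le k\le M$, be probabilities proportional to $b_kA_k$. Let $u_k$ be $\ell_k'+vk$ minus its $\mu$-mean. The left side of (\ref{conc}) is
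\[
T=\sum_k\mu_k(u_k^2+\ell_k''-v^2\omega_k).
\]
Put $J_k=\sum_{i>k}\mu_iu_i$. Then $J_{-1}=J_M=0$ and $\mu_ku_k=J_{k-1}-J_k$, so summation by parts gives $\sum_{k<M}J_k(u_{k+1}-u_k)=\sum_k\mu_ku_k^2$. Taking $P=J_k/\mu_k$ in (\ref{hyp2}), we obtain
\[
T\le-Q+2v\sum_{k<M}J_k-v^2\sum_k\mu_k\omega_k,\qquad
Q=\sum_{k\le M}\frac{(J_{k-1}-J_k)^2}{\mu_k}-\sum_{k<M}\frac{(1-\rho_k)J_k^2}{\mu_k}.
\]
For $0<k<M$ we have $\rho_{k-1}/\mu_{k-1}=\mu_{k+1}/(\beta_k\mu_k^2)$. Expand $Q$ and discard the non-negative term that contains $\rho_{M-1}$. This gives
\[
Q\ge\sum_{k<M}\frac{(1-\beta_k)J_k^2}{\mu_{k+1}}
+\sum_{0<k<M}\frac{\mu_{k+1}}{\beta_k}\Big(\frac{\beta_kJ_k}{\mu_{k+1}}-\frac{J_{k-1}}{\mu_k}\Big)^2\ge0,
\]
which settles the case $v=0$. In general, use $2vJ_k-J_k^2/(\omega_{k+1}\mu_{k+1})\le v^2\omega_{k+1}\mu_{k+1}$.
\end{proof}

\subsection{Three weights}

\begin{definition}\label{pairs}
We use the following weights on $\{0,\dots,N\}$. Each comes with a convex function $\psi$.
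\begin{enumerate}
\item The {\bf flat} weight: $b_k=1$ and $\psi=0$.
\item The {\bf Poisson} weight: $b_k=1/k!$ and $\psi(y)=y\log y$. It has the majorant $\omega_k=k$.
\item The {\bf window} with centre $r\in\{0,\dots,N\}$ and width $L\ge1$. Put $W(y)=\sqrt{L^2+(y-r)^2}$. Define $\chi$ and $\psi$ by $\chi''=1/W$ and $\psi''=1/(W+5)$, with both functions and their first derivatives vanishing at $r$. Put $b_k=e^{-\chi(k)}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{window}
A window has the majorant $\omega_k=W(k)+3$, and
\[
\sum_kb_k\le6\sqrt L,\qquad 0\le\chi(y)-\psi(y)\le\frac{8|y-r|}{L}.
\]
If a random variable $\kappa\in\{0,\dots,N\}$ with mean $y$ satisfies $\Var\kappa\le\E\omega_\kappa$, then $\E\omega_\kappa\le W(y)+5$.
\end{lemma}

\begin{proof}
Since $W$ is $1$-Lipschitz, $-\log\beta_{k-1}\ge1/(W(k)+2)$. The inequality $1-e^{-x}\ge x/(1+x)$ now shows that $\omega$ is a majorant.

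For $|y-r|\ge\sqrt L$ we have $|\chi'(y)|\ge1/\sqrt{2L}$. Hence $\sum_kb_k\le1+\int_\R e^{-\chi}\le1+2(\sqrt L+\sqrt{2L})\le6\sqrt L$. Next, $0\le\chi''-\psi''\le5/W^2$, and the integral of $5/W^2$ over $[r,\infty)$ is $5\pi/(2L)<8/L$.

Finally, $\Omega=\E\omega_\kappa$ satisfies $\Omega\le3+\sqrt{W(y)^2+\Omega}$ by Cauchy--Schwarz. So $(\Omega-3)^2-\Omega\le W(y)^2$. As $W\ge1$, this is false for $\Omega\ge W(y)+5$.
\end{proof}

We write $H$ for Shannon entropy. Recall the Gibbs variational principle: for positive numbers $a_\alpha$ indexed by the lattice points of a box, and for $y$ in that box,
\begin{equation}\label{gibbs}
\inf_w\log\sum_\alpha a_\alpha e^{\langle w,\alpha-y\rangle}=\max\big\{\E\log a_\kappa+H(\kappa):\ \E\kappa=y\big\}.
\end{equation}
This function of $y$ is continuous on the box. For interior $y$ the infimum is attained at a unique $w$, and the maximizing law is proportional to $a_\alpha e^{\langle w,\alpha\rangle}$. The gradient at $y$ is $-w$, and the Hessian is minus the inverse covariance matrix of that law.

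\begin{lemma}\label{widen}
Let $A_k$ be a positive log-concave sequence and let $y\in[0,N]$. For the window with centre $r$ and width $L$ put
\[
I_L=\inf_w\log\sum_kA_kb_ke^{w(k-y)}+\psi(y)-\tfrac12\log L .
\]
If $1\le L\le L'$, then $I_L\ge I_{L'}-5-9|y-r|/L$.
\end{lemma}

\begin{proof}
By continuity we may assume $0<y<N$. Let $\kappa'$ be the maximizer in (\ref{gibbs}) for the width $L'$. Lemma \ref{boch}, applied to constant functions, and Lemma \ref{window} give $\Var\kappa'\le L'+|y-r|+5$. For that window $\E\chi(\kappa')\ge\chi(y)\ge\psi(y)$, so
\[
I_{L'}\le\E\log A_{\kappa'}+H(\kappa')-\tfrac12\log L'.
\]
Put $\theta=\sqrt{L/L'}$. Round $y+\theta(\kappa'-y)$ at random to an adjacent integer $\kappa$, preserving the conditional mean. The piecewise linear interpolation of $\log A_k$ is concave, so $\E\log A_\kappa\ge\E\log A_{\kappa'}$. Given $\kappa$, there are at most $3/\theta$ possible values of $\kappa'$, so $H(\kappa)\ge H(\kappa')-\log(3/\theta)$. Also $\Var\kappa\le\theta^2\Var\kappa'+\frac14\le6L+|y-r|+\frac14$. Thus, for the window of width $L$,
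\[
\E\chi(\kappa)-\psi(y)\le\frac{\Var\kappa}{2L}+\frac{8|y-r|}L\le\frac{25}8+\frac{9|y-r|}L .
\]
Inserting $\kappa$ in (\ref{gibbs}) for the width $L$ completes the proof.
\end{proof}

\begin{lemma}\label{anti}
If $\nu$ is a positive log-concave law on $\{0,\dots,N\}$ with mean $y$, then $\nu_k|k-y|\le1$ for all $k$.
\end{lemma}

\begin{proof}
By symmetry let $k<y$, and put $T_i=\sum_{l\ge i}\nu_l$. The ratio $T_i/\nu_i$ is non-increasing in $i$, so $T_i\le\nu_i/\nu_k$ for $i\ge k$. Therefore $y-k\le\sum_{i>k}T_i\le1/\nu_k$.
\end{proof}

\section{Multivariate Case}

\subsection{Admissible arrays}

\begin{definition}
A non-negative array $(c_\alpha)_{\alpha\in\Z_+^m}$ with non-empty, downward closed support is {\bf admissible} if, for every $\alpha$ in the support and all $z\in\R^m$,
\begin{equation}\label{adm}
\sum_{i,j}z_iz_j\frac{c_{\alpha+e_i+e_j}}{c_\alpha}\le\Big(\sum_iz_i\frac{c_{\alpha+e_i}}{c_\alpha}\Big)^2 .
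\end{equation}
\end{definition}

If $f\neq0$ is SLC and $x>0$, then $\partial^\alpha f(x)$ is admissible, because (\ref{adm}) says that $\log\partial^\alpha f$ has a negative semidefinite Hessian at $x$. Directly from the definition, admissibility is preserved by the following operations:
\begin{itemize}
\item taking a non-zero slice $\alpha_j=r$;
\item forming a product $c_\alpha c'_{\alpha'}$ in disjoint variables;
\item truncating to $|\alpha|\le n$;
\item {\bf splitting} a coordinate into two copies, $\tilde c_{(k,l,\alpha')}=c_{(k+l,\alpha')}$.
\end{itemize}

Condition (\ref{adm}) is the ultra-log-concavity condition of Chen and Wang \cite{CW}, who prove that it characterizes SLC functions with downward closed support. They also prove part 2 of the next proposition for Poisson weights, together with a discrete Brascamp--Lieb inequality. The homogeneous analogue of part 1 belongs to the theory of Lorentzian preservers \cite{BH,RSW}.

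\begin{proposition}\label{sum}
Let $c$ be admissible.
\begin{enumerate}
\item For any weight $b$, the array $\sum_kb_kc_{(k,\alpha')}$ is admissible.
\item Give each coordinate $j$ a weight $b^j$. Put $b(\alpha)=\prod_jb^j_{\alpha_j}$, and let $\kappa$ have law proportional to $c_\alpha b(\alpha)$. Then each $\kappa_j$ has a log-concave law. If $b^j$ has a majorant $\omega^j$ whenever $v_j\ne0$, then
\[
\Var\langle v,\kappa\rangle\le\sum_{j:\,v_j\neq0}v_j^2\,\E\,\omega^j_{\kappa_j}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Consider smooth families $c_\alpha(s)$ of non-negative arrays with a fixed downward closed support. Call such a family \emph{good} if
\[
F_{\alpha,z}(s)=c_\alpha(s)+s\sum_iz_ic_{\alpha+e_i}(s)+\frac{s^2}2\sum_{i,j}z_iz_jc_{\alpha+e_i+e_j}(s)
\]
satisfies $(\log F_{\alpha,z})''(0)\le0$ for all $\alpha$ in the support and all $z$. A constant family is good exactly when it is admissible.

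We claim that if $c(s)$ is good, then so is $\sum_kb_ke^{svk-s^2v^2\omega_k/2}c_{(k,\alpha')}(s)$. Fix $\alpha'$ in the new support, fix $z'$, and put $A_k=F_{(k,\alpha'),(0,z')}$. Let $M$ be the largest $k\le N$ with $(k,\alpha')$ in the support. Then $A_k\equiv0$ for $M<k\le N$. Moreover
\[
F_{(k,\alpha'),(z,z')}=A_k+szA_{k+1}+\tfrac12s^2z^2A_{k+2}+O(s^3).
\]
So Lemma \ref{boch} applies and proves the claim.

The case $v=0$ is part 1. Summing out all coordinates but one gives the log-concavity of the marginals. Summing out all coordinates with parameters $v_j$ gives a single function of $s$. The second derivative of its logarithm at zero is $\Var\langle v,\kappa\rangle-\sum_jv_j^2\E\omega^j_{\kappa_j}$, and it is non-positive.
\end{proof}

\begin{corollary}\label{dict}
\begin{enumerate}
\item If $f\ne0$ is SLC, then $\Der_f$ is a pointwise limit of everywhere positive admissible arrays.
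\item If $c$ is admissible, then $\sum_{|\alpha|\le n}c_\alpha x^\alpha/\alpha!$ and $\sum_{|\alpha|=n}c_\alpha x^\alpha/\alpha!$ are SLC.
\item If $0\neq p\in Hom_+(m+1,n)$ is SLC, then $\alpha\mapsto\Der_p(\alpha,n-|\alpha|)$, extended by zero for $|\alpha|>n$, is a limit of finitely supported admissible arrays on $\Z_+^m$.
\end{enumerate}
\end{corollary}

\begin{proof}
By splitting and Proposition \ref{sum}, the array $\gamma\mapsto\sum_\alpha b(\alpha)c_{\gamma+\alpha}$ is admissible for any admissible $c$ and any weights.

1. Apply this to $c_\gamma=\partial^\gamma f(x)$, $x>0$, with the weights $\binom{n_j}k\varepsilon^{n_j-k}$. It follows that $\prod_j(\partial_j+\varepsilon)^{n_j}f$ is positive and log-concave on the open orthant. So the derivatives at zero of $e^{\varepsilon\sum x_j}f(x+\varepsilon\one)$ form a positive admissible array. Let $\varepsilon\to0$.

2. Apply it to the truncated array with the weights $x_j^k/k!$. This shows that the first polynomial, say $g$, is SLC. The second one is $\lim_{t\to\infty}t^{-n}g(tx)$.

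3. Put $u=(\varepsilon,\dots,\varepsilon,1)$ and $c_\alpha=(n-|\alpha|)!\,\partial^\alpha p(u)$. A homogeneous log-concave polynomial $q$ of degree $k\ge2$ has a concave $k$-th root, so $q\,\partial_z^2q\le\frac{k-1}k(\partial_zq)^2$. For $q=\partial^\alpha p$ at $u$, this is (\ref{adm}). For $|\alpha|\ge n-1$ condition (\ref{adm}) is trivial. Let $\varepsilon\to0$.
\end{proof}

We define the defect of an array as we did for $\Der_f$. By Corollary \ref{dict}, upper bounds on the defect need only be proved for positive admissible arrays. Lower bounds may be proved with any finitely supported admissible array.

\subsection{Weighted capacities}

In this subsection $c$ is positive and admissible. Each coordinate $j$ carries one of the weights of Definition \ref{pairs} on $\{0,\dots,N_j\}$, with $N_j\ge1$. For a point $y$ and a lattice point $\alpha$ of the box $\prod_j[0,N_j]$ put
\[
\Phi(y)=\inf_w\log\sum_\alpha c_\alpha b(\alpha)e^{\langle w,\alpha-y\rangle}+\sum_j\psi_j(y_j),\qquad
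\varphi(\alpha)=\log\big(c_\alpha b(\alpha)\big)+\sum_j\psi_j(\alpha_j).
\]
Clearly $\Phi(\alpha)\ge\varphi(\alpha)$. With Poisson weights and $N_j\to\infty$, the function $e^\Phi$ becomes the map $C_f$ of \cite{Gur}.

\begin{lemma}\label{concave}
The function $\Phi$ is concave.
\end{lemma}

\begin{proof}
Let $y$ be interior. Let $\kappa$ be the maximizer in (\ref{gibbs}), and let $\Sigma$ be its covariance matrix. For a Poisson weight, $\psi_j''(y_j)\E\omega^j_{\kappa_j}=1$. For a window this product is at most $1$, by Proposition \ref{sum} and Lemma \ref{window}. Given $\xi\in\R^m$, put $v_j=\psi_j''(y_j)\xi_j$, which vanishes for flat weights. Then Proposition \ref{sum} gives
\[
\xi^T\Sigma^{-1}\xi\ge2\langle\xi,v\rangle-v^T\Sigma v\ge\sum_j\psi_j''(y_j)\xi_j^2 .
\]
So the Hessian of $\Phi$ is negative semidefinite.
\end{proof}

The next lemma improves on Jensen's inequality combined with $\Phi\ge\varphi$.

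\begin{lemma}\label{jensen}
Let $y=a_*y_*+\sum_la_l\alpha_l$ be a convex combination of a point $y_*$ of the box and lattice points $\alpha_l\ne y$ of the box. For any $\tau_l\in(0,\frac12]$,
\[
\Phi(y)\ge a_*\Phi(y_*)+\sum_la_l\Big(\varphi(\alpha_l)+\log\big(\tau_l\|\alpha_l-y\|_\infty\big)-\mathrm{Err}(\alpha_l,y,\tau_l)\Big),
\]
where
\[
\mathrm{Err}(\alpha,y,\tau)=\tau^2\sum_{j\ \mathrm{window}}\frac{(\alpha_j-y_j)^2}{2L_j}+\tau\sum_{j\ \mathrm{Poisson}}(\alpha_j+y_j).
\]
\end{lemma}

\begin{proof}
First let $y$ be interior, and let $T_y$ be the tangent affine function of $\Phi$ at $y$. Take $\alpha=\alpha_l$, $\tau=\tau_l$ and $y'=\alpha+\tau(y-\alpha)$. Concavity along the segment gives $T_y(\alpha)\ge T_{y'}(\alpha)$. If $\mu$ is the maximizing law at $y'$, the formula for the gradient of (\ref{gibbs}) yields
\[
T_{y'}(\alpha)=\varphi(\alpha)-\log\mu(\alpha)-\sum_j\big[\psi_j(\alpha_j)-\psi_j(y_j')-\psi_j'(y_j')(\alpha_j-y_j')\big].
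\]
The marginals of $\mu$ are log-concave, so $\mu(\alpha)\le1/(\tau\|\alpha-y\|_\infty)$ by Lemma \ref{anti}. For a window, the bracket is at most $(\alpha_j-y_j')^2/(2L_j)$. For a Poisson weight it is at most $(\alpha_j-y_j')^2/y_j'\le\tau(\alpha_j+y_j)$, because $y_j'\ge\tau(\alpha_j+y_j)$. Now average $T_y$ over the convex combination and use $T_y\ge\Phi$ at $y_*$.

If $y$ is on the boundary, add the centre of the box to the combination with weight $\varepsilon$, treat it like $y_*$, and let $\varepsilon\to0$.
\end{proof}

To bound $\Phi$ from above we eliminate variables one at a time, as in \cite{Gur,BLP}. For a weight $b$ with its function $\psi$, put
\[
\lambda(y)=\psi(y)+\inf_w\log\sum_kb_ke^{w(k-y)} .
\]

\begin{lemma}\label{pin}
Let $I$ consist of a single coordinate, or of the two copies of a split coordinate. Suppose that $r=\sum_{l\in I}y_l$ is an integer. Let $\Phi^\flat$ be the function $\Phi$ of the slice in which the original coordinate equals $r$, and let $y^\flat$ be $y$ without the entries in $I$. Then
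\[
\Phi(y)\le\Phi^\flat(y^\flat)+\sum_{l\in I}\lambda_l(y_l).
\]
\end{lemma}

\begin{proof}
Fix the entries $w^\flat$ of $w$ outside $I$ and sum out those coordinates. By Proposition \ref{sum}, this leaves a positive log-concave sequence $A_k$ indexed by the original coordinate. So $A_k\le A_re^{t(k-r)}$ for some $t$ and all $k$. The sum defining $\Phi(y)$ is therefore at most
\[
A_r\prod_{l\in I}\sum_kb^l_ke^{(w_l+t)(k-y_l)} .
\]
Take the infimum over $w_l$, $l\in I$, and then over $w^\flat$.
\end{proof}

\section{Multivariate Newton Inequalities}

\subsection{Explicit bounds}

\begin{theorem}\label{explicit}
Let $f$ be SLC, and let $Y$ be a configuration with mean $R$ and $\dev_j(Y)\le d_j$. Then
\[
\Def_f(Y)\le\sum_j\min\Big\{\E S(Y_j),\ \ d_j\big(2+\log(1+1/d_j)\big),\ \ \log\big(10\sqrt{1+32d_j}\big),\ \ r_j\log2.1\Big\}.
\]
\end{theorem}

\begin{proof}
The bound is increasing in the $d_j$, so assume $d_j=\dev_j(Y)$. Coordinates with $d_j=0$ are removed by taking a slice. Work with a positive admissible array $c$.

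Split some coordinates, and write the corresponding $Y_j$ as a sum of two non-negative integer variables. Call the resulting random vector $X$. Choose weights whose box contains its values. Lemma \ref{concave} gives $\Phi(\E X)\ge\E\varphi(X)$. Repeated use of Lemma \ref{pin} gives $\Phi(\E X)\le\log c_R+\sum_l\lambda_l(\E X_l)$. Hence
\begin{equation}\label{cost}
\Def\le\sum_l\mathrm{cost}_l,\qquad \mathrm{cost}_l=\lambda_l(\E X_l)-\E\big[\log b^l_{X_l}+\psi_l(X_l)\big].
\end{equation}
The choices can be made separately for each $j$, so we drop that index.

\begin{enumerate}
\item For a Poisson weight $\lambda(y)\le y$. Its cost on a variable $X$ is thus at most $\E S(X)\le\E X$. Taking $X=Y$ gives the first bound.

\item Write $Y=\min(Y,r)+(Y-r)_+$. Give the first copy the flat weight with $N=r$, and give the second a Poisson weight. The second copy costs at most $d$. The first costs at most
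\[
\inf_{0<x<1}\log\frac{x^{-d}}{1-x}=\log(1+d)+d\log(1+1/d).
\]
This gives the second bound.

\item By Lemma \ref{window}, the window with centre $r$ and width $L$ costs at most $\log(6\sqrt L)+16d/L$. Take $L=1+32d$ and use $6\sqrt e<10$.

\item If $r\ge2$, then $\E S(Y)\le S(r)\le rS(2)/2<r\log2.1$. Let $r=1$, so that $d=\Pr(Y=0)$. For integers $k\ge1$ we have $S(k)\le1+(k-1)(1-\log2)$, whence $\E S(Y)\le1-d\log2$. Alternatively, split as in item 2, but give the first copy the Poisson weight with $N=1$. That copy costs $-d\log d$, so the total is at most $d-d\log d$. The first bound is below $\log2.1$ for $d\ge0.373$, and the second is below $\log2.1$ for $d\le0.373$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The optimal constant}

\begin{theorem}\label{main}
For every $m$ and every $D\in\R_+^m$,
\[
\log K(D)=\sum_jS(d_j)-S(|D|)+O(\langle D\rangle).
\]
Equivalently, the inequalities (\ref{new}) hold.
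\end{theorem}

The term $-S(|D|)$ requires one more argument, which shows that one coordinate contributes only $O(1)$, however large its deviation.

\begin{proposition}\label{free}
If $d_1\ge1$, then $\log K(D)\le\sum_{j\ge2}S(d_j)+O(\langle D\rangle)$.
\end{proposition}

\begin{proof}
Let $c$ be positive and admissible, and let $\dev_j(Y)\le d_j$. Put $B=\{j:d_j\ge1\}$ and $k=|B|$.

\emph{Step 1: the weights.} Split each coordinate $j\notin B$ into a flat and a Poisson copy, as in item 2 above; the flat copy is omitted if $r_j=0$. This lifts $Y$ to a vector $X=(Y_B,U)$. Give each $j\in B\setminus\{1\}$ the window with centre $r_j$ and width $d_j$. Coordinate $1$ gets the window with centre $r_1$ and a variable width $V$.

Write $\Phi_V$ for the resulting function, and put $\widehat\Phi_V=\Phi_V-\frac12\log V$. Let $\varphi^0$ be $\varphi$ without the terms $\log b^1+\psi_1$. Let $\Theta$ be the function $\Phi$ of the slice $\alpha_B=R_B$. We also use the seminorm $\|y\|=\max_{j\in B}|y_j|$ and the convex function
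\[
G(y)=\sum_{j\in B\setminus\{1\}}\frac{|y_j-r_j|}{d_j}+\sum_{l\ \mathrm{Poisson}}y_l .
\]
We claim that every random lattice point $X=(Y_B,U)$ of the box with $\E Y_B=R_B$ satisfies
\begin{equation}\label{claim}
\Theta(\E U)\ge\E\big[\varphi^0(X)-2G(X)\big]-\frac12\sum_{j\in B\setminus\{1\}}\log d_j-O(k).
\end{equation}

The claim implies the proposition. Indeed, bound $\Theta(\E U)$ from above by Lemma \ref{pin}. By item 2 above and (\ref{S}), each $j\notin B$ costs at most $S(d_j)+O(d_j)$. The windows lower $\E\varphi^0$ by at most $16k$. Finally, $\E G(X)\le2\langle D\rangle$.

\emph{Step 2: reduction to few atoms.} The left side of (\ref{claim}) is concave in the law of $X$, and the right side is affine. So it suffices to treat the extreme points of the polytope of laws with $\E Y_B=R_B$. These have at most $k+1$ atoms. If one atom has $B$-part equal to $R_B$, then an extreme law is the point mass there, and (\ref{claim}) follows from $\Phi\ge\varphi$.

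Otherwise, order the atoms $\alpha_1,\dots,\alpha_q$ so that the distances $t_l=\|(\alpha_l)_B-R_B\|$ satisfy $1\le t_1\le\dots\le t_q$. Let $a_l>0$ be their probabilities, and put
\[
p_i=\sum_{l\ge i}a_l,\qquad y_i=\frac1{p_i}\sum_{l\ge i}a_l\alpha_l,\qquad M_i=\sum_{l\le i}a_lt_l .
\]
Since $\E Y_B=R_B$,
\begin{equation}\label{bary}
p_i\,\|(y_i)_B-R_B\|\le M_{i-1}.
\end{equation}

Call $i$ a \emph{break} if $p_it_i\ge2M_{i-1}$. The index $1$ is a break. If $i$ is not a break, then $M_i\le3M_{i-1}$. The breaks cut $\{1,\dots,q\}$ into blocks $[i,i')$, each starting at a break. To such a block assign the width $V_i=3^kt_i$. These widths are non-decreasing. From $M_i\le t_i$ and (\ref{bary}) we get
\begin{equation}\label{block}
M_{i'-1}\le V_i,\qquad \tfrac12t_i\le\|\alpha_l-y_i\|\le\tfrac32t_l\quad(i\le l<i').
\end{equation}

\emph{Step 3: one block.} Apply Lemma \ref{jensen} to $\Phi_{V_i}$ and the combination
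\[
p_iy_i=p_{i'}y_{i'}+\sum_{i\le l<i'}a_l\alpha_l,\qquad\text{with}\quad
\tau_l=\frac1{2(k+1)\sqrt{\|\alpha_l-y_i\|}}\le\frac1{k+1}.
\]
For the last block, terms with $p_{i'}$ are absent. By (\ref{block}),
\[
\log\big(\tau_l\|\alpha_l-y_i\|_\infty\big)\ge\tfrac12\log V_i-O(k),\qquad
\mathrm{Err}(\alpha_l,y_i,\tau_l)\le\frac{t_l}{V_i}+\frac{G(\alpha_l)+G(y_i)}{k+1}.
\]
We also have $\varphi(\alpha_l)\ge\varphi^0(\alpha_l)-8t_l/V_i$. The terms $a_lt_l/V_i$ sum to at most $1$ over the block. By convexity $p_iG(y_i)\le\E G(X)$.

Next, apply Lemma \ref{widen} to coordinate $1$ with the other entries of $w$ fixed, and take the infimum over those entries. With (\ref{bary}) and (\ref{block}) this gives
\[
p_{i'}\widehat\Phi_{V_i}(y_{i'})\ge p_{i'}\widehat\Phi_{V_{i'}}(y_{i'})-14 .
\]
Altogether,
\[
p_i\widehat\Phi_{V_i}(y_i)\ge p_{i'}\widehat\Phi_{V_{i'}}(y_{i'})+\sum_{i\le l<i'}a_l\big(\varphi^0(\alpha_l)-O(k)\big)-\frac{2\,\E G(X)}{k+1}-O(1).
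\]

\emph{Step 4: summation.} There are at most $k+1$ blocks, so these inequalities telescope to
\[
\widehat\Phi_{V_1}(\E X)\ge\E\big[\varphi^0(X)-2G(X)\big]-O(k).
\]
Lemmas \ref{pin} and \ref{window}, applied to the coordinates in $B$, give
\[
\widehat\Phi_{V_1}(\E X)\le\Theta(\E U)+\frac12\sum_{j\in B\setminus\{1\}}\log d_j+k\log6 .
\]
This proves (\ref{claim}).
\end{proof}

The matching lower bounds come from two families of arrays.

\begin{example}\label{ex}
Fix $P\in\Z_+^m$. For $z\in\Z_+^m$ with $z\le P$, and a test vector $x\in\R^m$ in (\ref{adm}), put $T=\sum_ix_iz_i$ and $Q=\sum_ix_i^2z_i$. By Cauchy--Schwarz, $T^2\le|z|Q$.

\begin{enumerate}
\item \emph{Large deviations.} Let $c_{P-z}=|z|!/z!$ for $0\le z\le P$, and let $c=0$ elsewhere. For $N=|z|\ge2$, condition (\ref{adm}) reads
\begin{equation}\label{multi}
\frac{T^2-Q}{N(N-1)}\le\frac{T^2}{N^2},
\end{equation}
that is, $T^2\le NQ$. For $N\le1$ it is trivial. So $c$ is admissible.

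Let $D$ be an integer vector and $P=tD$ with $t\in\Z$, $t\ge2$. Let $Y=P$ with probability $1-1/t$, and $Y=0$ otherwise. Then $R=P-D$ and $\dev_j(Y)\le d_j$. Since $\log(|z|!/z!)=\sum_jz_j\log(|z|/z_j)-\Delta(z)$, the defect equals
\begin{equation}\label{big}
\Delta(D)-\Delta(tD)/t .
\end{equation}
Letting $t\to\infty$, we get $\log K(D)\ge\Delta(D)$ for every integer vector $D$.

\item \emph{Small deviations.} For $0\le z\le P$ let
\[
c_{P-z}=\frac{(|z|+5)!}{z!},\qquad c_{P-z+e_j}=\frac{(|z|+3)!}{z!}\quad\text{if }z_j=0,
\]
and let $c=0$ elsewhere. The support is downward closed. At points of the second kind, (\ref{adm}) is (\ref{multi}) with $N=|z|+3$, so it holds.

At $P-z$, put $N=|z|+5$ and $U=\frac1{N-1}\sum_{j:z_j=0}x_j$. Multiply (\ref{adm}) by $N^2$. The right side becomes $(T+U)^2$, and the left side is at most
\[
\frac N{N-1}\Big(T^2-Q+\frac Q{N-2}\Big)+\frac{2N}{N-2}\,TU .
\]
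Here $Q/(N-2)$ bounds the diagonal terms with $z_i=1$. Subtracting $(T+U)^2$ and maximizing over $U$ leaves
\[
\frac{N\big(NT^2-(N-2)(N-3)Q\big)}{(N-1)(N-2)^2}.
\]
This is non-positive because $T^2\le(N-5)Q$. So $c$ is admissible.

Let $D$ be rational with $|D|<1$, and let $P=tD$ be integral with $t$ large. Let $Y=P+e_j$ with probability $d_j$, let $Y=0$ with probability $1/t$, and let $Y=P$ otherwise. Then $R=P$ and $\dev_j(Y)=d_j$. The defect is $-|D|\log20+t^{-1}\log(c_0/120)$. Letting $t\to\infty$ gives
\begin{equation}\label{small}
\log K(D)\ge\sum_jd_j\log\frac{|D|}{d_j}-|D|\log20 .
\end{equation}
Since $K$ is monotone, (\ref{small}) holds for all real $D$ with $|D|<1$.
\end{enumerate}
\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
First let $\langle D\rangle<\frac12$. Then $\langle D\rangle=|D|$, and (\ref{S}) gives
\[
\Delta(D)=\sum_jd_j\log(|D|/d_j)+O(|D|).
\]
The lower bound is (\ref{small}). For the upper bound, put $p=\Pr(Y\ne R)\le2|D|$; we may assume $p>0$. Conditioning on $Y\ne R$ keeps the mean, and it divides the defect and the deviations by $p$. So Theorem \ref{explicit} gives
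\[
\Def_f(Y)\le\sum_jd_j\big(2+\log(1+p/d_j)\big)\le\sum_jd_j\big(2+\log(3|D|/d_j)\big).
\]

Now let $\langle D\rangle\ge\frac12$, and let $d_1$ be the largest entry of $D$. If $d_1<1$, then $S(|D|)=O(\langle D\rangle)$, and the upper bound follows from Theorem \ref{explicit}. If $d_1\ge1$, then $|D|\le d_1\langle D\rangle$, so $S(|D|)\le S(d_1)+O(\langle D\rangle)$. The upper bound then follows from Proposition \ref{free}.

For the lower bound, note that defects add when we take products of arrays and independent configurations. Apply Example \ref{ex}(1) to the integer parts of the entries $d_j\ge1$. This contributes at least $\sum_{d_j\ge1}S(d_j)-S(|D|)-O(\langle D\rangle)$.

Divide the entries $d_j<1$ into groups with sums $s_g<1$, at most one of which is below $\frac12$. This can be done by repeatedly merging two groups whose sums are both below $\frac12$. By (\ref{small}) the groups contribute at least
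\[
\sum_{d_j<1}d_j\log(1/d_j)-\sum_gs_g\log(1/s_g)-O(\langle D\rangle).
\]
Since $\sum_gs_g\log(1/s_g)\le\langle D\rangle\log2+1/e=O(\langle D\rangle)$, the theorem follows from (\ref{S}).
\end{proof}

\begin{corollary}\label{hom}
Let $p\in Hom_+(m,n)$ be SLC, and let $d_1\ge\dots\ge d_m$ be the deviations of $Y$. Then
\[
\Def_p(Y)\le\frac12\sum_{j\ge3}\log(1+d_j)+O(m).
\]
For fixed $m\ge3$ and large $n$, the supremum of $\exp\Def_p(Y)$ over all such $p$ and $Y$ lies between $c_m(n/\log n)^{(m-2)/2}$ and $C_mn^{(m-2)/2}$, where $c_m,C_m>0$ depend only on $m$.
\end{corollary}

\begin{proof}
Remove the first coordinate by parts 2 and 3 of Corollary \ref{dict}, and apply Theorem \ref{main} to the others. As $d_j\le n$, this proves both upper bounds.

For the lower bound use Example \ref{ex}(1) in $m-1$ variables, with $t=\lceil\log n\rceil$ and all entries of $D$ equal to $\lfloor n/((m-1)t)\rfloor$. Multiply the array by the constant array in one more variable, and take the part of degree $n$. This polynomial is SLC by Corollary \ref{dict}. The configuration $(Y,n-|Y|)$ has the defect (\ref{big}), which equals $\frac{m-2}2\log(n/\log n)$ up to a term bounded in terms of $m$.
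\end{proof}

\subsection{Cyclic polynomials are not extremal}

Write $\mathbf0,\one,\mathbf2$ for the constant vectors of length $n$. For $p\in Hom_+(2n,2n)$ with $\Der_p(\one,\one)>0$ put
\[
\Gamma_n(p)=\frac{\sqrt{\Der_p(\mathbf2,\mathbf0)\Der_p(\mathbf0,\mathbf2)}}{\Der_p(\one,\one)} .
\]
The cyclic polynomial, with its odd-numbered variables listed first, has $\Gamma_n=2^{n-1}$. Gurvits \cite[Example 4.4]{Gur} showed that this is the maximum over stable polynomials of degree at most $2$ in each variable. For general SLC polynomials his bound is $(e^2/2+o(1))^n$.

\begin{theorem}\label{cyclic}
Every SLC polynomial $p\in Hom_+(2n,2n)$ has $\Gamma_n(p)\le(\frac32+\sqrt2)^n$. There is $\eta>0$ such that, for all large $n$, some SLC polynomial $p\in Hom_+(2n,2n)$ of degree at most $2$ in each variable has $\Gamma_n(p)\ge(2+\eta)^n$.
\end{theorem}

\begin{proof}
For the upper bound use (\ref{cost}) with Poisson weights and $N=2$. Each of the $2n$ coordinates costs $\log(1+\sqrt2)-\frac12\log2$.

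For the lower bound, attach to $\alpha\in\{0,1,2\}^n$ the proportion $a$ of zeros, the proportion $\nu$ of ones, and $z=2a+\nu$. The point $(z,a)$ lies in the triangle $\mathcal T$ with vertices $(0,0)$, $(1,0)$, $(2,1)$. These correspond to $\alpha=\mathbf2,\one,\mathbf0$. We shall take $c_\alpha=\exp(nF(z,a))$, and $c=0$ outside $\{0,1,2\}^n$.

\emph{Step 1: the function $F$.} Choose a smooth function $\zeta$ that vanishes to the left of some positive number, with $0\le\zeta''(z)\le1/z$ for $z>0$ and $\zeta(2)\ge5$. This is possible because $\int_0^2(2-z)z^{-1}dz=\infty$. Put
\[
G(z,a)=\zeta(z)\frac{8az^2}{z^4+16a^2},\qquad
F=(1-3\gamma)(z+\varepsilon)\log(z+\varepsilon)-a\log2+\gamma G,
\]
with small $\gamma,\varepsilon>0$. Both functions are smooth near $\mathcal T$, and the fraction in $G$ lies in $[0,1]$. As $\varepsilon\to0$,
\begin{equation}\label{gain}
F(2,1)+F(0,0)-2F(1,0)\ \longrightarrow\ \log2+\gamma\big(\zeta(2)-6\log2\big)>\log2 .
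\end{equation}

\emph{Step 2: a Hessian bound.} Fix a point of $\mathcal T$ with $z>0$. For $(u,v)\in\R^2$ put $\xi=(au+\nu v,\,au)$ and $\|(u,v)\|^2=\frac12au^2+\nu v^2$. For this seminorm, decompose $(u,v)$ into a multiple of $(2,1)$ and an orthogonal part. Let $X$ and $X'$ be their lengths. Since $\|(2,1)\|^2=z$, we have $X^2=(au+\nu v)^2/z$.

The quadratic form $E(u,v)=\nabla^2G[\xi,\xi]+\frac12G_a\,au^2$ is bounded in absolute value by a constant times $\|(u,v)\|^2$, uniformly on $\mathcal T$. The fraction in $G$ is invariant under $(z,a)\mapsto(tz,t^2a)$, so
\[
E(2,1)=\frac{d^2}{dt^2}G(tz,t^2a)\Big|_{t=1}\le z^2\zeta''(z)\le z=\|(2,1)\|^2 .
\]
Consequently $E\le2X^2+C_1X'^2$ for a constant $C_1$ depending only on $\zeta$. Also $e^{F_a}=\frac12e^{\gamma G_a}$. Hence, with $C_2$ depending only on $\zeta$,
\begin{align*}
\nabla^2F[\xi,\xi]+\big(e^{F_a}-\tfrac12\big)au^2
&\le(1-3\gamma)X^2+\gamma(2X^2+C_1X'^2)+C_2\gamma^2(X^2+X'^2)\\
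&\le(1-\gamma/2)\,\|(u,v)\|^2
\end{align*}
for small $\gamma$, uniformly in $\varepsilon$. In other words,
\begin{equation}\label{hess}
\nabla^2F[\xi,\xi]\le\big(1-e^{F_a}-\gamma/4\big)au^2+(1-\gamma/2)\nu v^2 .
\end{equation}
Fix such a $\gamma$, small enough that both coefficients in parentheses are positive. Then fix $\varepsilon$ so that the left side of (\ref{gain}) equals $\log(2+\eta)$ with $\eta>0$. From now on, implied constants depend on $F$.

\emph{Step 3: admissibility.} Fix $\alpha\ne\mathbf2$ in the support; at $\mathbf2$ there is nothing to check. For $i,j$ with $\alpha_i,\alpha_j\le1$ put $\rho_{ij}=c_\alpha c_{\alpha+e_i+e_j}/(c_{\alpha+e_i}c_{\alpha+e_j})$. Condition (\ref{adm}) is equivalent to $\sum x_ix_j(\rho_{ij}-1)\le0$ for all real $x$ indexed by these coordinates.

Raising $\alpha_i$ moves $(z,a)$ by $-\xi_i/n$, where $\xi_i=(1,1)$ if $\alpha_i=0$, and $\xi_i=(1,0)$ if $\alpha_i=1$. By Taylor's formula,
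\[
\rho_{ij}-1=n^{-1}\nabla^2F[\xi_i,\xi_j]+O(n^{-2})\qquad(i\ne j).
\]
Moreover $\rho_{ii}=e^{F_a}+O(1/n)$ if $\alpha_i=0$, and $\rho_{ii}=0$ if $\alpha_i=1$.

Let $u$ and $v$ be the averages of $x_i$ over the zeros and over the ones of $\alpha$, with empty averages equal to $0$. Then $n^{-1}\sum_ix_i\xi_i=\xi$, and
\[
\sum_{i,j}x_ix_j(\rho_{ij}-1)=n\nabla^2F[\xi,\xi]-(1-e^{F_a})\sum_{\alpha_i=0}x_i^2-\sum_{\alpha_i=1}x_i^2+O(1/n)\sum_ix_i^2 .
\]
By (\ref{hess}) and Cauchy--Schwarz, this is at most $(-\gamma/4+O(1/n))\sum_ix_i^2$. So $c$ is admissible for large $n$.

\emph{Step 4: the polynomial.} By Corollary \ref{dict},
\[
p(x,y)=\sum_{|\alpha|+|\alpha'|=2n}c_\alpha c_{\alpha'}\frac{x^\alpha y^{\alpha'}}{\alpha!\,\alpha'!}
\]
is SLC. It satisfies $\Gamma_n(p)=c_{\mathbf0}c_{\mathbf2}/c_{\one}^2=(2+\eta)^n$.
\end{proof}

\section{Comments and Open Problems}

\begin{enumerate}
\item Minkowski volume polynomials and homogeneous stable polynomials with non-negative coefficients are SLC \cite{Gur}. So all our upper bounds apply to mixed volumes, mixed discriminants and permanents. The lower bounds are claimed only for the full SLC class. In particular, the polynomials of Theorem \ref{cyclic} cannot be stable. We do not know whether $\Gamma_n\le2^{n-1}$ holds for stable polynomials without a restriction on the degrees.

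\item Theorem \ref{main} determines $K(D)$ only up to $C^{\langle D\rangle}$. The exact exponential rate for bounded deviations remains open. For instance, the growth rate of $\sup_p\Gamma_n(p)$ is only shown to lie in $(2,\frac32+\sqrt2\,]$.

\item Corollary \ref{hom} leaves a gap of $(\log n)^{(m-2)/2}$ when the constant is measured by the degree alone. We expect the lower bound to give the correct order.
\end{enumerate}

\end{document}
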